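\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
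\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title{The dualizing module of the handlebody group:\\ generators and marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Petersen--Wade identified the dualizing module of a handlebody group with the homology of the complex of non-simple disc systems. We prove that this complex is always homotopy equivalent to a wedge of spheres, as they expected, and we give an explicit finite generating set for its homology. This solves two problems of Andrew--Hensel--Hughes--Wade. Those authors also asked whether the dualizing module is cyclic. In general it is not: in genus $g$ with $n$ marked points, the least number of generators is $n!\,e^{O(g+n)}$. Cyclicity for unmarked handlebodies remains open. The lower bound comes from showing that congruence subgroups of handlebody groups have super-exponentially large rational cohomology in their virtual cohomological dimension.
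\end{abstract}

\tableofcontents

\section{Introduction}

Let $V_{g,n}$ be an oriented $3$-dimensional handlebody of genus $g \geq 1$ with marked points $p_1,\ldots,p_n$ on its boundary $S_{g,n}$. We assume that $2g-2+n>0$, and we drop $n$ from the notation when it is zero. The \emph{handlebody group} $\Mod(V_{g,n})$ consists of the isotopy classes of orientation-preserving diffeomorphisms of $V_{g,n}$ fixing each marked point. It is a subgroup of the pure mapping class group $\Mod(S_{g,n})$. This paper concerns the module that governs its cohomology in high degrees.

\p{The Steinberg module of a surface}
Harer \cite{Harer} proved that $\Mod(S_{g,n})$ is a virtual duality group in the sense of Bieri--Eckmann \cite{BE}. Its dualizing module is the unique nonzero reduced homology group $\St(S_{g,n})$ of the curve complex $\cC(S_{g,n})$. Broaddus \cite{Broaddus} showed that this module is cyclic for $n \leq 1$, and Birman--Broaddus--Menasco \cite{BBM} represented a generator by the sphere dual to an associahedron.

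\p{Non-simple disc systems}
Let $V=V_{g,n}$. A \emph{meridian} is a vertex of $\cC(S_{g,n})$ that bounds a disc in $V$. The meridians span the \emph{disc complex} $\Disc(V)$, whose simplices are called \emph{disc systems}. A disc system is \emph{simple} if it cuts $V$ into pieces of genus zero. The non-simple systems form a subcomplex $\NS(V)$. Petersen--Wade \cite{PW} proved that $\NS(V)$ has the homology of a wedge of spheres of dimension
\[\nu=\begin{cases} 2g-3 & \text{if $n=0$},\\ 2g-4+n & \text{if $n \geq 1$}.\end{cases}\]
They also proved that $\Mod(V)$ is a virtual duality group with dualizing module
\[D(V)=\RH_{\nu}(\NS(V);\Z).\]
The complex $\NS(V_{1,1})$ is empty. We regard it as a $(-1)$-sphere, so $D(V_{1,1})=\Z$, and we write $D(V_1)$ for this module too.

The virtual cohomological dimension $d$ of $\Mod(V)$ is $4g-5$ for $n=0$ and $4g-4+n$ otherwise. For a finite-index subgroup $\Gamma$, duality identifies the top rational cohomology with a space of coinvariants:
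\begin{equation}\label{eqn:duality}
\HH^{d}(\Gamma;\Q) \cong (D(V)\otimes\Q)_{\Gamma}.
\end{equation}

\begin{remark}
The references \cite{AHHW,PW} also allow marked discs on the boundary. Replacing a marked point by a marked disc does not change $\NS(V)$, and it extends the group by a boundary twist that acts trivially. Our results therefore apply in that setting, with $n$ the total number of marked points and discs.
\end{remark}

\p{Three problems}
Andrew--Hensel--Hughes--Wade \cite[\S 5.2]{AHHW} posed the following problems, among others.
\begin{itemize}
\item Is $\NS(V)$ simply connected whenever $\nu \geq 2$?
\item Describe a generating set for $D(V)$.
\item Is $D(V) \otimes \Q$ a cyclic $\Q[\Mod(V)]$-module?
\end{itemize}
Petersen--Wade \cite{PW} proved simple connectivity for $g \geq 3$. They expected $\NS(V)$ to be a wedge of spheres in all cases, but left this open in genus $1$ and $2$.

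\p{Homotopy type}
Our first theorem confirms their expectation. For $n \geq 2$, let $\cN_n$ be the discrete set of curves on $S_{g,n}$ that bound a disc in the surface containing $p_n$ and exactly one other marked point. Write $\ast$ for the join.

\begin{maintheorem}\label{thm:spheres}
The complex $\NS(V_{g,n})$ is homotopy equivalent to a wedge of $\nu$-spheres. For $n \geq 2$, there is a $\Mod(V_{g,n})$-equivariant map $\NS(V_{g,n}) \to \cN_n \ast \NS(V_{g,n-1})$ that is a homotopy equivalence.
\end{maintheorem}

The corresponding decomposition of the curve complex is due to Harer \cite{Harer} and Brendle--Broaddus--Putman \cite[Theorem B]{BBP}, and our proof uses a lemma on joins from \cite{BBP}. For a set $A$, let $\tZ[A]$ be the subgroup of $\Z[A]$ where the coefficients sum to zero. Passing to homology will give an equivariant isomorphism
\begin{equation}\label{eqn:tensor}
D(V_{g,n}) \cong \tZ[\cN_n] \otimes \cdots \otimes \tZ[\cN_2] \otimes D(V_g).
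\end{equation}

\p{Failure of cyclicity}
The third problem has a negative answer in general. In fact, we determine the number of generators up to an exponential factor.

\begin{maintheorem}\label{thm:count}
Let $g \geq 1$ and $n \geq 2$. The least number $\mu$ of generators of the $\Q[\Mod(V_{g,n})]$-module $D(V_{g,n})\otimes\Q$ satisfies
\[\frac{(n-2)!}{14^g} \leq \mu \leq 16^g\, 2^n\, (n-1)!.\]
The same bounds hold over $\Z$.
\end{maintheorem}

\begin{remark}
The module is thus not cyclic once $(n-2)!>14^g$, which for large $g$ requires only $(\log 14+o(1))\,g/\log g$ marked points. We do not decide the question below this threshold. In particular, we do not decide it for $n \leq 1$, the range covered for surfaces by Broaddus's theorem.
\end{remark}

\p{Explicit generators}
The upper bound comes from a solution of the second problem. Let $g \geq 2$, and place $2g+2$ points on the equator of a $3$-ball. A noncrossing perfect matching $M$ of these points can be drawn as $g+1$ disjoint chords of the equatorial disc. The double cover $V_M$ of the ball branched over these chords is a handlebody of genus $g$. In \S\ref{sec:trees} we use the planar trees compatible with $M$ to write down a class $x_M \in D(V_M)$. For $g=1$ we set every $x_M$ equal to $1 \in \Z$.

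\begin{maintheorem}\label{thm:generators}
Identify each $V_M$ with $V_g$ by any orientation-preserving diffeomorphism. Then the classes $x_M$ generate $D(V_g)$ as a $\Z[\Mod(V_g)]$-module. More generally, there are explicit sets $U_k \subset \tZ[\cN_k]$ with $|U_k|=2g+k-2$ such that the elements
\[u_n \otimes \cdots \otimes u_2 \otimes x_M \qquad (u_k \in U_k)\]
generate $D(V_{g,n})$ as a $\Z[\Mod(V_{g,n})]$-module.
\end{maintheorem}

The main step is to show that $D(V_g)$ is a quotient of $\St(S_g)$. The inclusion of the contractible complex $\Disc(V_g)$ into the curve complex gives no information here. We use instead a chain map in the other direction, which discards every simplex except the simple disc systems.

\p{Level subgroups}
For a prime $p$, let $\Mod(V_{g,n})[p]$ be the kernel of the action of $\Mod(V_{g,n})$ on $\HH_1(V_{g},\{p_1,\ldots,p_n\};\F_p)$. The lower bound in Theorem \ref{thm:count} is a consequence of the following.

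\begin{maintheorem}\label{thm:level}
Let $d$ be the virtual cohomological dimension of $\Mod(V_{g,n})$. For every prime $p$,
\[\dim_{\Q} \HH^{d}(\Mod(V_{g,n})[p];\Q) \geq \frac{2\,|\GL_g(\F_p)|}{(14(p-1))^g} \prod_{k=1}^{n-1}(kp^g-1).\]
\end{maintheorem}

For mapping class groups of surfaces, bounds of this kind were proved by Fullarton--Putman \cite{FP} in the closed case and by Brendle--Broaddus--Putman \cite{BBP} with punctures. As in \cite{FP}, we detect classes in a finite poset of direct sum decompositions. The factors $kp^g-1$ come from the method of \cite[\S 5]{BBP}.

\p{Outline}
We prove Theorem \ref{thm:spheres} in \S\ref{sec:marked} and Theorem \ref{thm:generators} in \S\ref{sec:generators}. Theorem \ref{thm:level} is proved in \S\ref{sec:level}, and Theorem \ref{thm:count} is deduced in \S\ref{sec:count}.

\section{Inductive description of the non-simple disc complex}\label{sec:marked}

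We need two known results. The first recognizes joins.

\begin{lemma}[{\cite[Lemma 4.1]{BBP}}]\label{lem:join}
Suppose that $Y$ is a subcomplex of $I \ast X$ containing both the discrete set $I$ and the simplicial complex $X$. If the link in $Y$ of each element of $I$ includes into $X$ by a homotopy equivalence, then $Y \hookrightarrow I \ast X$ is a homotopy equivalence.
\end{lemma}

For the second, set $\cN_1=\emptyset$ and let $\widehat{\cC} \subset \cC(S_{g,n})$ be the full subcomplex on the curves outside $\cN_n$. Forgetting $p_n$ gives a simplicial map $\Pi\colon \widehat{\cC} \to \cC(S_{g,n-1})$.

\begin{theorem}[{Kent--Leininger--Schleimer, \cite[\S 7]{KLS}}]\label{thm:kls}
Suppose that $n \geq 1$ and $3g-3+(n-1) \geq 2$. Then the preimage under $\Pi$ of the barycenter of any simplex is a tree.
\end{theorem}

\begin{lemma}\label{lem:forget}
Suppose that $n \geq 1$ and $(g,n) \neq (1,1)$. Set $X=\NS(V_{g,n}) \cap \widehat{\cC}$. Then $\Pi$ restricts to a homotopy equivalence $X \to \NS(V_{g,n-1})$.
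\end{lemma}

\begin{proof}
Whether a curve bounds a disc in the handlebody does not depend on the marked points. Moreover, $\Pi$ identifies two discs of a system only if they cobound a ball. A system $\sigma$ and its image $\Pi(\sigma)$ thus have the same pieces of positive genus. It follows that $X=\Pi^{-1}(\NS(V_{g,n-1}))$.

If $(g,n)=(1,2)$, both complexes are empty. Otherwise, fix a simplex $\tau$ of $\NS(V_{g,n-1})$. The map $\sigma \mapsto \sigma \cap \Pi^{-1}(\tau)$ deformation retracts the poset $\{\sigma \in X : \Pi(\sigma) \supset \tau\}$ onto $\{\sigma : \Pi(\sigma)=\tau\}$. The latter is the face poset of the preimage of the barycenter of $\tau$, so it is contractible by Theorem \ref{thm:kls}. Quillen's fiber lemma \cite[Proposition 1.6]{Quillen} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
We begin with the join decomposition, so let $n \geq 2$. Each $\gamma \in \cN_n$ bounds a disc that cuts a ball off $V_{g,n}$. Hence $\gamma$ is a vertex of $\NS(V_{g,n})$, and adding it to a disjoint system does not affect simplicity. No two distinct elements of $\cN_n$ are disjoint. With $X$ as in Lemma \ref{lem:forget}, we therefore have equivariant maps
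\[\NS(V_{g,n}) \hookrightarrow \cN_n \ast X \longrightarrow \cN_n \ast \NS(V_{g,n-1}).\]
The second is a homotopy equivalence by that lemma.

Consider $\gamma \in \cN_n$. Shrinking the twice-marked disc inside $\gamma$ to a point shows that $\Pi$ takes the link of $\gamma$ in $\NS(V_{g,n})$ isomorphically to $\NS(V_{g,n-1})$. By Lemma \ref{lem:forget} again, this link includes into $X$ by a homotopy equivalence. Lemma \ref{lem:join} now shows that the first map above is a homotopy equivalence.

The join of a discrete set with a wedge of $k$-spheres is homotopy equivalent to a wedge of $(k+1)$-spheres. It thus remains to treat $n \leq 1$. The complex $\NS(V_{1,1})$ is the $(-1)$-sphere. For $g \geq 2$, Lemma \ref{lem:forget} gives $\NS(V_{g,1}) \simeq \NS(V_g)$. A non-simple system in $V_2$ has at most one separating disc and at most one nonseparating disc. Thus $\NS(V_2)$ is a graph, and it is connected by the homology calculation of \cite{PW}. For $g \geq 3$, Petersen--Wade proved that $\NS(V_g)$ is simply connected and has the homology of a wedge of $(2g-3)$-spheres, so it is homotopy equivalent to one.
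\end{proof}

Taking reduced homology in Theorem \ref{thm:spheres}, and in Lemma \ref{lem:forget} for $n=1$, gives \eqref{eqn:tensor}.

\section{Generating the dualizing module}\label{sec:generators}

This section proves Theorem \ref{thm:generators}. Until \S\ref{sec:genproof}, fix $g \geq 2$ and write $S=S_g$ and $\cC=\cC(S)$. We consider handlebodies bounded by $S$ up to diffeomorphisms that are the identity on $S$. The group $\Mod(S)$ permutes them, and the stabilizer of $V$ is $\Mod(V)$. A multicurve whose complementary pieces are planar is a disc system for exactly one of them.

\subsection{Restricting the Steinberg module}

Fix a handlebody $V$ bounded by $S$. A simple system cuts $V$ into balls, so every simplex of $\cC$ that contains a simple system is itself a simple system. The remaining simplices therefore form a subcomplex $Z_V \subset \cC$. The pairs $(\cC,Z_V)$ and $(\Disc(V),\NS(V))$ have the same relative simplicial chain complex. Since $\Disc(V)$ is contractible \cite{McCullough}, we obtain a map
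\[\rho_V\colon \St(S)=\RH_{2g-2}(\cC) \longrightarrow \HH_{2g-2}(\cC,Z_V)=\HH_{2g-2}(\Disc(V),\NS(V)) \cong D(V).\]
It satisfies $\rho_{fV}(fx)=f\rho_V(x)$ for $f \in \Mod(S)$.

\begin{proposition}\label{prop:onto}
The map $\rho_V$ is surjective.
\end{proposition}

The proof rests on a property of cocycles in the cohomological dimension. Gaboriau--No\^{u}s \cite{GN} make a related comparison between a group and its subgroups for top-dimensional $\ell^2$-homology.

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a group of cohomological dimension $d \geq 1$ acting freely and cocompactly on a contractible simplicial complex $T$. Let $Y \subset T$ be a contractible subcomplex on which a subgroup $H<\Gamma$ acts cocompactly. Then every finitely supported $d$-cocycle on $Y$ extends to a finitely supported $d$-cocycle on $T$.
\end{lemma}

\begin{proof}
The complex $C_{\bullet}(T)$ is a free $\Z[\Gamma]$-resolution of $\Z$, so the module $\partial C_d(T)$ is projective. Splitting $C_d(T) \to \partial C_d(T)$ gives a $\Gamma$-equivariant map $\pi\colon C_d(T) \to C_d(T)$ that kills cycles and satisfies $\partial\pi=\partial$. In particular, $c-\pi(c)$ is a boundary for every $c$. The quotient $C_{\bullet}(T)/C_{\bullet}(Y)$ is a bounded acyclic complex of free $\Z[H]$-modules. Hence there is an $H$-equivariant chain retraction $r\colon C_{\bullet}(T) \to C_{\bullet}(Y)$.

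Let $a$ be a finitely supported $d$-cocycle on $Y$. Then $a \circ r$ is a cocycle on $T$, and it is nonzero on only finitely many simplices in each $H$-orbit. Let $E$ be the set of simplices that occur in $\pi(c)$ for some $d$-simplex $c$ of $Y$. This set is a finite union of $H$-orbits. The cochain $a'$ that agrees with $a \circ r$ on $E$ and vanishes elsewhere is thus finitely supported.

The cochain $a' \circ \pi$ is a cocycle because $\pi$ kills boundaries. It is finitely supported because $\pi$ is equivariant and the action of $\Gamma$ is free and cocompact. Finally, for a $d$-simplex $c$ of $Y$ we have
\[a'(\pi(c))=a(r(\pi(c)))=a(r(c))=a(c).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onto}]
By the long exact sequence of $(\cC,Z_V)$, it suffices to prove that $\RH_{2g-3}(Z_V)=0$.

Let $T$ be the $\epsilon$-thick part of Teichm\"{u}ller space for a small $\epsilon$. We use the following standard facts \cite{Harer,Ivanov}. The space $T$ is a contractible $(6g-6)$-manifold with corners on which $\Mod(S)$ acts properly and cocompactly. Its boundary faces $F_\sigma$ are indexed by the simplices $\sigma$ of $\cC$, with $F_\sigma$ the locus where the curves of $\sigma$ have length $\epsilon$. Each $F_\sigma$ is a contractible manifold whose boundary is the union of the $F_\tau$ with $\tau \supsetneq \sigma$. The boundary $\partial T$ is homotopy equivalent to $\cC$.

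Choose a torsion-free finite-index subgroup $\Gamma<\Mod(S)$. Its cohomological dimension is $4g-5$. Triangulate $T$ invariantly under $\Gamma$ so that the faces are subcomplexes. For a simplex $\alpha$ of $\partial T$, let $s(\alpha)$ be the largest $\sigma$ with $\alpha \subset F_\sigma$. Let $Y$ be the union of the $F_\sigma$ over all simple systems $\sigma$ of $V$. Thus $\alpha \subset Y$ exactly when $s(\alpha)$ is a simple system.

\begin{step}
The complex $Y$ is contractible, and $H=\Gamma \cap \Mod(V)$ acts on it cocompactly.
\end{step}

Under $s$, the preimage of $\{\tau : \tau \supset \sigma\}$ is the face poset of $F_\sigma$. By Quillen's fiber lemma, $Y$ is homotopy equivalent to the poset of simple systems of $V$. That poset is contractible by a theorem of Giansiracusa \cite{Giansiracusa}; see also \cite{HP,PW}.

An element of $\Gamma$ that takes one simplex of $Y$ to another takes a simple system of $V$ to a simple system of $V$. It thus lies in $H$. Since $T/\Gamma$ has finitely many cells, so does $Y/H$.

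\begin{step}
We have $\partial T \setminus Y \simeq Z_V$.
\end{step}

The space $\partial T \setminus Y$ is homotopy equivalent to the poset of simplices of $\partial T$ not contained in $Y$. The map $s$ takes this poset to the face poset of $Z_V$. For $\sigma \in Z_V$, the preimage of $\{\tau : \tau \supset \sigma\}$ is homotopy equivalent to $F_\sigma \setminus Y$. This is contractible since $F_\sigma \cap Y \subset \partial F_\sigma$. Apply Quillen's fiber lemma once more.

\begin{step}
We have $\RH_{2g-3}(\partial T \setminus Y)=0$.
\end{step}

By Step 1 and Lemma \ref{lem:extend}, the restriction $\HH^{4g-5}_c(T) \to \HH^{4g-5}_c(Y)$ is onto. Hence so is $\HH^{4g-5}_c(\partial T) \to \HH^{4g-5}_c(Y)$. Poincar\'{e}--Alexander duality in the oriented $(6g-7)$-manifold $\partial T$ \cite[\S VIII.7]{Dold} identifies this last map with
\[\HH_{2g-2}(\partial T) \longrightarrow \HH_{2g-2}(\partial T,\partial T \setminus Y).\]
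Therefore $\RH_{2g-3}(\partial T \setminus Y)$ injects into $\RH_{2g-3}(\partial T) \cong \RH_{2g-3}(\cC)=0$.
\end{proof}

\subsection{Planar trees and matchings}\label{sec:trees}

Let $\Delta$ be the equatorial disc of the ball $B^3$, and let $Q \subset \partial\Delta$ be a set of $2g+2$ points. Identify $S$ with the double cover of $\partial B^3$ branched over $Q$.

\p{The associahedral sphere}
A \emph{diagonal} is a partition of $Q$ into two cyclic intervals, each with at least two points. Let $K$ be the simplicial complex of sets of pairwise noncrossing diagonals. It is a $(2g-2)$-sphere, dual to the boundary of an associahedron. We view a simplex $t$ of $K$ as a tree in $\Delta$ whose leaves are the points of $Q$ and whose internal edges correspond to the diagonals of $t$.

A diagonal is realized by a chord of $\Delta$, and the vertical disc through this chord meets $\partial B^3$ in a circle. Lift to $S$ the circles belonging to the diagonals of $t$, and let $\sigma(t)$ be the set of isotopy classes of the resulting curves. The poset map $t \mapsto \sigma(t)$ defines a map $\beta\colon K \to \cC$.

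\begin{theorem}[Broaddus \cite{Broaddus}, Birman--Broaddus--Menasco \cite{BBM}]\label{thm:broaddus}
The class $\beta_*[K]$ generates $\St(S)$ as a $\Z[\Mod(S)]$-module.
\end{theorem}

In \cite{BBM} the sphere is described using a chain of $2g$ curves, with one vertex for each proper subchain, namely a boundary curve of its regular neighborhood. Take the chain to be the preimage of $2g$ consecutive arcs of $\partial\Delta$. That sphere and $\beta$ are then both carried by $t \mapsto \sigma(t)$, so they are homotopic.

\p{Admissible trees}
Call an edge of $t$ \emph{odd} if it splits $Q$ into two sets of odd size. Edges ending at leaves are odd. Every internal vertex meets an even number of odd edges. By the Riemann--Hurwitz formula, the part of $S$ lying over a vertex with $2h+2$ odd edges has genus $h$. Over a vertex with no odd edges there are two planar pieces.

Call $t$ \emph{admissible} if no vertex meets more than two odd edges. This holds exactly when $\sigma(t)$ cuts $S$ into planar pieces. The odd edges of an admissible tree form $g+1$ disjoint paths, which join the leaves according to a noncrossing perfect matching $M(t)$. Any refinement of an admissible tree is admissible and has the same matching. Let $K_M$ be the set of admissible $t$ with $M(t)=M$.

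\begin{lemma}\label{lem:matching}
If $t \in K_M$, then $\sigma(t)$ is a simple system of $V_M$.
\end{lemma}

\begin{proof}
The odd paths of $t$ are isotopic in $\Delta$ to the chords of $M$, so we can use them as the branch locus of $V_M \to B^3$. The vertical disc dual to an edge of $t$ meets this locus at most once. Its preimage is thus a union of discs, and $\sigma(t)$ consists of meridians. The system is simple since $t$ is admissible.
\end{proof}

\p{The generators}
Orient $K$, and let $z_M$ be the sum of the top-dimensional simplices lying in $K_M$. Since $K_M$ is closed under refinement, the admissible faces cancel in $\partial z_M$. By Lemma \ref{lem:matching}, the map $\beta$ takes the remaining faces into $\NS(V_M)$. Define
\[x_M=[\beta_*(\partial z_M)] \in D(V_M).\]
The same lemma shows that $\sigma(t)$ is a simple system of a handlebody $V$ exactly when $t \in K_M$ for some $M$ with $V_M=V$. Consequently
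\begin{equation}\label{eqn:restrict}
\rho_V(\beta_*[K])=\sum_{M \,:\, V_M=V} x_M.
\end{equation}

\subsection{The generating set}\label{sec:genproof}

We now allow $g \geq 1$ and define the sets $U_k$ for $k \geq 2$. Choose $2g+k-2$ arcs with disjoint interiors and with ends in $\{p_1,\ldots,p_{k-1}\}$ that cut $S_{g,k-1}$ into a single polygon with no interior marked point. Place $p_k$ inside this polygon. Joining $p_k$ to a corner and taking the boundary of a regular neighborhood gives an element of $\cN_k$. For each arc, choose one of the two sides of the polygon that it produces, and take the difference of the elements of $\cN_k$ at the ends of that side. These differences form $U_k$.

\begin{proof}[Proof of Theorem \ref{thm:generators}]
First consider $V=V_g$ with $g \geq 2$. Let $f_M \in \Mod(S)$ be the chosen identification, so $f_MV_M=V$. By Proposition \ref{prop:onto} and Theorem \ref{thm:broaddus}, the abelian group $D(V)$ is spanned by the elements
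\[\rho_V(f\beta_*[K])=f\rho_{f^{-1}V}(\beta_*[K]) \qquad (f \in \Mod(S)).\]
By \eqref{eqn:restrict}, each is a sum of terms $fx_M$ with $fV_M=V$. Such a term is the translate of $f_Mx_M$ by $ff_M^{-1} \in \Mod(V)$. This proves the theorem for $n=0$. The case $n=1$ follows from \eqref{eqn:tensor}, and is trivial when $g=1$.

Now let $n \geq 2$ and argue by induction. Let $\pi$ be the fundamental group of $S_g \setminus \{p_1,\ldots,p_{n-1}\}$. Pushing $p_n$ along loops embeds $\pi$ in $\Mod(V_{g,n})$, since isotopies of the boundary extend over the handlebody. As a $\pi$-set, $\cN_n$ is the set of cusps of the universal cover of this punctured surface; see \cite[proof of Lemma 4.2]{BBP}. The lifts of our polygon tile that cover, so the lifts of our arcs form a connected graph whose vertices are the cusps. Hence $U_n$ generates $\tZ[\cN_n]$ over $\Z[\pi]$.

We have $D(V_{g,n}) \cong \tZ[\cN_n] \otimes D(V_{g,n-1})$, and $\pi$ acts trivially on the second factor. For $y \in D(V_{g,n-1})$, the submodule generated by $U_n \otimes y$ therefore contains $\tZ[\cN_n] \otimes y$. Since $\Mod(V_{g,n}) \to \Mod(V_{g,n-1})$ is onto, it also contains $\tZ[\cN_n] \otimes hy$ for all $h \in \Mod(V_{g,n-1})$. Letting $y$ range over generators of $D(V_{g,n-1})$ finishes the proof.
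\end{proof}

\section{Top-degree cohomology of level subgroups}\label{sec:level}

This section proves Theorem \ref{thm:level}. In \S\ref{sec:frames} we construct functionals on $D(V_g)$ and evaluate them on one generator. In \S\ref{sec:levelproof} we estimate their rank and then add the marked points.

\subsection{Functionals indexed by frames}\label{sec:frames}

Fix $g \geq 2$ and a prime $p$. Set $V=V_g$ and $W=\HH_1(V;\F_p)$. A \emph{partial decomposition} of $W$ is a nonempty set of independent nonzero subspaces, other than $\{W\}$. These form a poset $\mathcal{P}$, studied by Hanlon--Hersh--Shareshian \cite{HHS}, in which $A \leq B$ if each member of $A$ lies in a member of $B$. The function $A \mapsto \sum_{E \in A}(2\dim E-1)$ is strictly increasing and takes values in $\{1,\ldots,2g-2\}$. Thus $\dim \mathcal{P} \leq 2g-3$, and the coefficient of any $(2g-3)$-simplex is a well-defined function on $\RH_{2g-3}(\mathcal{P})$.

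For a non-simple system $\sigma$, let $\omega(\sigma) \in \mathcal{P}$ consist of the first homology groups of the pieces of positive genus into which $\sigma$ cuts $V$. The map $\omega$ is order-reversing and equivariant.

An \emph{ordered frame} is a sequence of lines $L=(L_1,\ldots,L_g)$ whose direct sum is $W$. It determines a $(2g-3)$-simplex of $\mathcal{P}$, obtained by splitting off the lines in order and then discarding them in order:
\begin{equation}\label{eqn:chain}
\{L_1,\,L_2+\cdots+L_g\}>\cdots>\{L_1,\ldots,L_g\}>\{L_2,\ldots,L_g\}>\cdots>\{L_g\}.
\end{equation}
For $x \in D(V)$, let $\lambda_L(x)$ be the coefficient of this simplex in $\omega_*(x)$. Writing $\mathcal{F}$ for the set of ordered frames, we get an equivariant map
\[\lambda\colon D(V) \otimes \Q \longrightarrow \Q[\mathcal{F}].\]
It factors through the $\Mod(V)[p]$-coinvariants.

\p{A particular generator}
Let $M$ match the points of $Q$ in adjacent pairs, numbered $0,\ldots,g$ in cyclic order, and identify $V$ with $V_M$. The short equatorial arcs joining the pairs lift to $g+1$ meridians, which cut $V$ into two balls. Thus $V$ retracts to a graph with two vertices and edges $v_0,\ldots,v_g$, and $W$ is spanned by the differences $v_i-v_j$. The equatorial arc between pairs $i$ and $i+1$ lifts to a curve with class $\pm(v_i-v_{i+1})$.

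Define a \emph{deletion frame} to be an ordered frame produced as follows. Start with the cyclically ordered set $\{0,\ldots,g\}$. At step $i$, for $1 \leq i \leq g-1$, choose a remaining element $a$ and one of its two current neighbors $b$. Put $L_i=\langle v_a-v_b\rangle$ and delete $a$. If $c$ and $c'$ are the two elements left at the end, put $L_g=\langle v_c-v_{c'}\rangle$.

\begin{lemma}\label{lem:coefficients}
The coefficient $\lambda_L(x_M)$ is $\pm 1$ if $L$ is a deletion frame and is $0$ otherwise. The deletion frames have at most $7^g$ underlying unordered frames. Exactly $2^{g-1}$ of them are orderings of
\[F_0=\{\langle v_0-v_1\rangle,\ldots,\langle v_0-v_g\rangle\}.\]
\end{lemma}

\begin{proof}
After barycentric subdivision, $x_M$ is a signed sum of the chains $\sigma(t_1) \subset \cdots \subset \sigma(t_{2g-2})$. The sum runs over the maximal flags $t_1 \subset \cdots \subset t_{2g-1}$ of $K$ with $t_{2g-1} \in K_M$ and $t_{2g-2}$ not admissible. We determine which flags $\omega$ takes to a simplex of the form \eqref{eqn:chain}.

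In the first $g-1$ terms of \eqref{eqn:chain}, the total dimension remains $g$. An even diagonal lifts to nonseparating curves and lowers the total genus. The first $g-1$ diagonals must therefore be odd, and each must split a solid torus off the last piece. For the first diagonal, this means cutting off three consecutive points of $Q$. These consist of a pair $a$ and the nearest point of a neighboring pair $b$. The solid torus has homology $\langle v_a-v_b\rangle$, and the homology of the other piece is spanned by the $v_i-v_j$ with $i,j \neq a$.

That other piece is again the double cover associated to a matching in adjacent pairs. Pair $a$ has been deleted, and the new odd edge takes the place of the lost endpoint of pair $b$. By induction, the possible choices of the first $g-1$ steps are the sequences of choices $(a,b)$ in the definition of a deletion frame. The ordered frame determines these choices: at step $i$, the subspace $L_{i+1}+\cdots+L_g$ determines $a$, and then $L_i$ determines $b$.

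The tree $t_{g-1}$ has $g$ internal vertices, one for each $L_i$, and each meets four odd edges. By construction, the paths joining matched leaves group these four edges into two adjacent pairs. Hence exactly one trivalent refinement of $t_{g-1}$ lies in $K_M$. Resolving the vertex belonging to $L_i$ discards $L_i$, so \eqref{eqn:chain} dictates the order of the resolutions. A deletion frame thus arises from exactly one flag, and other frames arise from none.

The unordered frame is $\omega(\sigma(t_{g-1}))$. The number of possible trees $t_{g-1}$ is at most the number of quadrangulations of a $(2g+2)$-gon, which is $\frac{1}{2g+1}\binom{3g}{g} \leq 7^g$.

Finally, to obtain an ordering of $F_0$ we can never delete $0$, since $L_g$ must involve $v_0$. We must therefore take $b=0$ at every step. This leaves two choices of $a$ at each of the $g-1$ steps.
\end{proof}

\subsection{Bounding the coinvariants}\label{sec:levelproof}

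\begin{proposition}\label{prop:closed}
For $g \geq 1$, we have
\[\dim_{\Q}\,(D(V_g) \otimes \Q)_{\Mod(V_g)[p]} \geq \frac{2\,|\GL_g(\F_p)|}{(14(p-1))^g}.\]
\end{proposition}

\begin{proof}
For $g=1$ the left side is $1$ and the right side is $1/7$. Let $g \geq 2$ and put $y=\lambda(x_M)$. It suffices to bound from below the dimension of the span of the orbit of $y$. The group $\Mod(V)$ induces every automorphism of $\HH_1(V;\Z)$, so it acts transitively on $\mathcal{F}$.

For an unordered frame $F$, call the projection of a vector to the span of the $g!$ orderings of $F$ its \emph{$F$-component}. Consider the translates $hy$ with $hF_0=F$. By Lemma \ref{lem:coefficients}, the $F$-component of each has $2^{g-1}$ nonzero entries. Together their supports cover all orderings of $F$, so these components span a space of dimension at least $g!/2^{g-1}$. Choose a set $B_F$ of at least this many such translates with linearly independent $F$-components.

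Put a uniformly random total order on the unordered frames. Call a pair $(F,y')$ with $y' \in B_F$ \emph{leading} if $F$ is the largest frame at which $y'$ has a nonzero component. Each $y'$ has at most $7^g$ nonzero components, so each pair is leading with probability at least $7^{-g}$. For some order, the number of leading pairs is therefore at least
\[\frac{1}{7^g}\cdot\frac{|\mathcal{F}|}{g!}\cdot\frac{g!}{2^{g-1}}=\frac{2\,|\mathcal{F}|}{14^g}.\]
The vectors in the leading pairs are linearly independent. Indeed, a nontrivial relation among them, projected to the largest frame $F$ that it involves, would be a nontrivial relation among the $F$-components of $B_F$. Since $|\mathcal{F}|=|\GL_g(\F_p)|/(p-1)^g$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Set $\Gamma=\Mod(V_{g,n})[p]$. By \eqref{eqn:duality}, we need a $\Gamma$-invariant surjection from $D(V_{g,n}) \otimes \Q$ to a vector space of at least the stated dimension.

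For $2 \leq k \leq n$, let $A_k$ be the set of classes in $\HH_1(V_g,\{p_1,\ldots,p_k\};\F_p)$ whose boundary is $p_k-p_j$ for some $j<k$. It has $(k-1)p^g$ elements, and $\Gamma$ acts trivially on it. An element of $\cN_k$ surrounds an arc from some $p_j$ to $p_k$. Taking the class of this arc gives an equivariant map $\cN_k \to A_k$. Pushing $p_k$ around a loop changes the class of the arc by the class of the loop, so this map is onto.

Combining these maps with \eqref{eqn:tensor} gives a $\Gamma$-invariant surjection
\[D(V_{g,n}) \otimes \Q \longrightarrow \tZ[A_n] \otimes \cdots \otimes \tZ[A_2] \otimes (D(V_g) \otimes \Q)_{\Mod(V_g)[p]}.\]
The rank of $\tZ[A_k]$ is $(k-1)p^g-1$, and Proposition \ref{prop:closed} bounds the last factor.
\end{proof}

\section{Application to the number of generators}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $g \geq 1$ and $n \geq 2$. Generators over $\Z$ also generate over $\Q$. It is thus enough to prove the upper bound over $\Z$ and the lower bound over $\Q$.

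The number of noncrossing perfect matchings of $2g+2$ points is a Catalan number and is at most $4^{g+1}$. The size of the generating set in Theorem \ref{thm:generators} is therefore at most
\[4^{g+1}\prod_{k=2}^{n}(2g+k-2)=4^{g+1}\binom{2g+n-2}{n-1}(n-1)! \leq 16^g\,2^n\,(n-1)!.\]

For the lower bound, set $G=\Mod(V_{g,n})$ and $\Gamma=\Mod(V_{g,n})[2]$. The action of $G$ on $\HH_1(V_g,\{p_1,\ldots,p_n\};\F_2)$ preserves $\HH_1(V_g;\F_2)$ and is trivial on the $(n-1)$-dimensional quotient. Hence
\[[G:\Gamma] \leq 2^{g(n-1)}\,|\GL_g(\F_2)|.\]
If $\mu$ elements generate $D(V_{g,n}) \otimes \Q$, then its $\Gamma$-coinvariants are a quotient of $\Q[G/\Gamma]^{\mu}$. By \eqref{eqn:duality} and Theorem \ref{thm:level} with $p=2$,
\[\mu \geq \frac{2}{14^g}\prod_{k=1}^{n-1}\left(k-2^{-g}\right) \geq \frac{2}{14^g}\cdot\frac{1}{2}\prod_{k=2}^{n-1}(k-1)=\frac{(n-2)!}{14^g}.\qedhere\]
\end{proof}

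\end{document}
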